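\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{tikz}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cross}{cross}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bxi}{\bar\xi}
\newcommand{\hy}{\hat y}
\newcommand{\nt}{^{\bowtie}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\tikzset{lab/.style={fill=white,inner sep=1pt,font=\scriptsize}}

\title[Cluster expansions by perfect matchings of angles]{A short proof of the cluster expansion formula by perfect matchings of angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

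\begin{document}

\begin{abstract}
Yurikusa expressed the cluster variables of a triangulated surface, with principal coefficients, as sums over perfect matchings of angles. We give a short proof of this formula that uses neither snake graphs nor hyperbolic geometry. We regard the three angles of a triangle as vectors in a plane, subject to one linear relation. Up to a monomial in the coefficients, every cluster variable is then a $2\times2$ determinant, and expanding this determinant lists the perfect matchings. The proof covers all tagged arcs, also on closed surfaces with two punctures.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ1} is generated by its cluster variables, which are produced from an initial seed by repeated mutation. With principal coefficients, each of them is a Laurent polynomial in the initial variables $x_1,\dots,x_N$ over $\mathbb Z[y_1,\dots,y_N]$, and this polynomial governs every other choice of coefficients \cite{FZ2}. A cluster expansion formula describes it without recursion.

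For the cluster algebra of a marked surface, the cluster variables are indexed by tagged arcs \cite{FST,FT}. Musiker, Schiffler and Williams \cite{MSW} expanded them by perfect matchings of snake graphs, with separate rules for arcs with zero, one and two notched ends. Extending the type $A$ case \cite{CP,Y1}, Yurikusa \cite{Y2} replaced the three rules by a single sum over perfect matchings of angles. That formula was proved by a chain of bijections leading back to \cite{MSW}. Our aim is to derive it directly from the exchange relations.

In the rest of this section we state the formula (Theorem \ref{main}), give an example and compare our method with earlier ones. Section \ref{prelim} collects the standard facts that we use. In Section \ref{vectors} we write cluster variables as determinants, and in Section \ref{proof} we expand these determinants.

\subsection{The formula}

Let $(S,M)$ be a marked surface in the sense of \cite{FST}, let $T$ be a tagged triangulation with $N$ arcs, and let $\mathcal A(T)$ be the cluster algebra with principal coefficients at $T$. We write $x_\delta$ for the cluster variable of a tagged arc $\delta$. On a closed surface with one puncture, only plain arcs are considered.

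A self-folded triangle consists of a \emph{noose} $\ell$ and a \emph{radius} $r$, which ends at the \emph{inner puncture}. For an ideal triangulation $U$, the tagged triangulation $\iota(U)$ is obtained by replacing each noose with a copy of its radius notched at the inner puncture. Corresponding arcs of $U$ and $\iota(U)$ have the same index. Reversing the tags at a puncture in both $T$ and $\delta$ does not affect the expansion \cite[Proposition 3.15]{MSW}. So, as in \cite{Y2}, the following is no restriction.

\begin{assumption}\label{ass}
We have $T=\iota(T^0)$ for an ideal triangulation $T^0$, and $\delta$ is not notched at an inner puncture of $T^0$.
\end{assumption}

Let $\Phi$ be the substitution $x_\ell\mapsto x_\ell x_r$, $y_r\mapsto y_r/y_\ell$, made for every self-folded triangle of $T^0$. We put $x_\tau=1$ for boundary segments $\tau$ of $S$, and abbreviate $\bx_\tau=\Phi(x_\tau)$ and $\by_\tau=\Phi(y_\tau)$.

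The \emph{wheel} at a puncture $s$ is the triangulated disk obtained by taking one copy of a triangle for each angle of $T^0$ at $s$ and gluing these copies cyclically around $s$. Here and below, a copy of a self-folded triangle is an ordinary triangle with sides labeled $\ell,r,r$. We number the \emph{spokes} $\zeta_1,\dots,\zeta_m$ of the wheel counterclockwise. We have $m\ge2$ unless $s$ is an inner puncture.

Let $\gamma$ be the plain version of $\delta$, directed from its end $q$ to its end $p$. These two ends may lie at the same marked point.
\begin{itemize}
\item Suppose that $\gamma\notin T$. Then $\gamma$ crosses arcs $\tau_1,\dots,\tau_n$ and triangles $\triangle_0,\dots,\triangle_n$ of $T^0$, in this order. Gluing separate copies of these triangles along the $\tau_k$ gives an $(n+3)$-gon $T_\gamma$. To obtain $T_\delta$, we complete $\triangle_0$ to a copy of the wheel at $q$ if $\delta$ is notched at $q$, and $\triangle_n$ to a copy of the wheel at $p$ if $\delta$ is notched at $p$. The spokes are numbered so that the completed triangle lies between $\zeta_m$ and $\zeta_1$.
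\item Suppose that $\gamma\in T$ and that $\delta$ is notched at the end $s$. Let $\ell_s$ be the curve that starts at the other end, follows $\gamma$, encircles $s$ and returns along $\gamma$. Its polygon $T_{\ell_s}$ is built in the same way as $T_\gamma$. It is the wheel at $s$ cut open along the spoke given by this end of $\gamma$.
\end{itemize}
The interior sides of these polygons are called \emph{diagonals}. We call a vertex \emph{active} if it lies on a diagonal. There are as many active vertices as triangles.

\begin{definition}[\cite{Y1,Y2}]
A \emph{perfect matching of angles} in $D=T_\delta$ or $T_{\ell_s}$ is a set of angles containing exactly one angle of each triangle and exactly one angle at each active vertex. These sets form $\mathbb A(D)$.
\end{definition}

For an angle $\alpha$, let $x_\alpha$ be the variable of the opposite side, and let $\bx_\alpha=\Phi(x_\alpha)$. The \emph{minimal matching} $A_-$ contains, at each active boundary vertex, the angle that is first in counterclockwise order. These angles occupy once each triangle that has a boundary side. The remaining angles of $A_-$ are those of $\triangle_0$ at $q$ and of $\triangle_n$ at $p$, whenever these ends are notched.

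An angle between a diagonal and a boundary side is \emph{exterior}. For $A\in\mathbb A(D)$, let $Y(A)$ be the set of diagonals that are sides of an exterior angle in the symmetric difference of $A$ and $A_-$. There is one extra rule. If $n=1$ and both ends are notched, we add $\tau_1$ to $Y(A)$ when $A$ contains one of the four angles between the last spoke of a wheel and either $\tau_1$ or a boundary side. Put
\[
Z(D)=\Phi\Biggl(\frac1{\cross(D)}\sum_{A\in\mathbb A(D)}x(A)y(A)\Biggr),\qquad
x(A)=\prod_{\alpha\in A}x_\alpha,\qquad y(A)=\prod_{\tau\in Y(A)}y_\tau,
\]
where $\cross(D)$ is the product of the $x_\tau$ over all diagonals of $D$. Finally, put $\eta_s=\prod_{\tau\in T}y_\tau^{e_s(\tau)}$, where $e_s(\tau)$ counts the ends of $\tau$ at $s$.

\begin{theorem}[{\cite[Theorem 1.5]{Y2}}]\label{main}
Let $\delta$ be a tagged arc with plain version $\gamma$.
\begin{enumerate}
\item If $\gamma\notin T$, then $x_\delta=Z(T_\delta)$.
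\item Suppose that $\gamma\in T$ and $\delta\notin T$, and put $x_{\ell_s}=Z(T_{\ell_s})$. If $\delta$ is notched only at $s$, then $x_\delta=x_{\ell_s}/x_\gamma$. If $\delta$ is notched at both ends, then
\[
x_\delta=\frac1{x_\gamma}\Bigl(y_\gamma\,\frac{x_{\ell_p}}{x_\gamma}\,\frac{x_{\ell_q}}{x_\gamma}+(1-\eta_p)(1-\eta_q)\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The last formula corrects a slip in the arXiv version of \cite{Y2}, which has $x_{\ell_p}x_{\ell_q}$ in place of $x_{\ell_p}x_{\ell_q}/x_\gamma^2$. The two factors must be the variables $x_{\ell_s}/x_\gamma$ of the arcs with one notched end; compare \cite[Proposition 4.21]{MSW}, from which \cite{Y2} takes this case. The rest of the statement is unchanged.
\end{remark}

\subsection{Example}

The arc $\delta=\delta_2$ of \cite[Subsection 1.2]{Y2} is notched at $p$ and has the following polygon. Here $1$ is a radius with noose $2$, and the unlabeled sides are boundary segments of $S$.
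\[
\begin{tikzpicture}[scale=0.85]
\coordinate (q) at (-0.3,0); \coordinate (u) at (0.7,1.3);
\coordinate (L) at (2.4,1.3); \coordinate (R) at (2.4,-1.3);
\coordinate (p) at (3.4,0); \coordinate (z) at (5.6,0);
\draw (q)--node[lab]{$1$}(u) (q)--node[lab]{$1$}(R) (u)--node[lab]{$2$}(R) (u)--(L);
\draw (L)--node[lab]{$3$}(R) (p)--node[lab]{$4$}(R) (p)--node[lab]{$5$}(z) (p)--node[lab]{$6$}(L);
\draw (L)--node[lab]{$7$}(z) (R)--(z);
\node[left] at (q){$q$}; \node[above] at (L){$L$}; \node[below] at (R){$R$}; \node[left] at (p){$p$};
\end{tikzpicture}
\]
In each of the nine perfect matchings, exactly one of $L$ and $R$ is matched on the side of the diagonal $3$ that contains $q$. Sorting the matchings accordingly gives
\begin{align*}
\sum_A x(A)y(A)={}&x_1x_2\,\bigl(x_3x_5x_6+x_6^2y_4+x_4x_6x_7y_4y_5\bigr)\\
&+y_3\,(x_1+x_1x_3y_2)\,\bigl(x_4x_6y_4+x_4^2x_7y_4y_5+x_3x_4x_5y_4y_5y_6\bigr).
\end{align*}
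This has the shape of a determinant of two vectors, one coming from each end of $\delta$. The proof identifies these vectors in general.

\subsection{The method and earlier work}

We attach a plane to each triangle, spanned by its angles, and a linear map to each crossing of an arc. A plain end of an arc gives an angle, and a notched end gives the other eigenvector of the monodromy around the puncture. The Pl\"ucker relation shows that the determinant of the two end vectors is $x_\delta$, up to sign and a monomial in the $y_i$. We never compute this monomial, because $x_\delta$ is divisible by no $y_i$.

The proof in \cite{Y2}, the loop graphs of Wilson \cite{W}, the matrix formulas of Musiker--Williams \cite{MW} and of Kantarc{\i} O\u{g}uz--Y{\i}ld{\i}r{\i}m \cite{KY}, and the determinants of De Loera Ch\'avez \cite{D} all start from the expansion theorem of \cite{MSW}. That theorem leaves out arcs with two notched ends on closed surfaces with two punctures; see the discussion in \cite{W}. The closest independent result that we know is the poset formula of Pilaud, Reading and Schroll \cite{PRS}, which covers all tagged arcs. Their proof establishes exchange relations in a special case and transfers them through a cover, using the opened surfaces and tropical lambda lengths of \cite{FT}. The present proof uses no earlier expansion formula, no hyperbolic metric and no lamination. Its only inputs are the correspondence between flips and mutations and three elementary propositions of \cite{FZ2}.

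Several of our ideas are known. Local systems of rank two and their cross-ratios are due to Fock and Goncharov \cite{FG}, and \cite{MW} contains matrices with principal coefficients for ordinary arcs. The interpretation of a change of tag as a change of eigenline appears in \cite{GS,AB}. In particular, statement (B) in Section \ref{vectors} is essentially contained in \cite[Section 9]{AB}; we include its short proof. Linear relations placed on a bipartite graph are studied in \cite{AGPR}. When all $y_i=1$, our vector for a notched end is the plain one multiplied by the length of the horocycle, in agreement with \cite{FT}. What we add is the choice of angles as spanning vectors and the normalization \eqref{notch} of the second eigenvector. Together they make the perfect matchings appear directly.

\section{Preliminary}\label{prelim}

\subsection{Cluster algebras with principal coefficients}

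Let $K=\mathbb Q(x_1,\dots,x_N,y_1,\dots,y_N)$, and let $G\subset K^\times$ be the group generated by $-1$ and the $y_i$. For scalars, vectors or linear maps over $K$, we write $f\equiv f'$ if $f\in Gf'$.

A seed of $\mathcal A(T)$ consists of a cluster $(\xi_1,\dots,\xi_N)$ and a $2N\times N$ matrix $(b_{ij})$. Put $\hy_j=\prod_{i=1}^N\xi_i^{b_{ij}}y_i^{b_{N+i,j}}$ and $[b]_+=\max(b,0)$. By the exchange relation and \cite[Proposition 3.9]{FZ2}, the mutation at $k$ satisfies
\begin{gather}
\xi_k\xi_k'\equiv(1+\hy_k)\prod_{i=1}^N\xi_i^{[-b_{ik}]_+},\label{exch}\\
\hy_k'=\hy_k^{-1},\qquad \hy_j'=\hy_j\,(1+\hy_k)^{[b_{jk}]_+}(1+\hy_k^{-1})^{-[-b_{jk}]_+}\quad(j\ne k).\label{ymut}
\end{gather}

We call $f\in\mathbb Z[x_1^{\pm1},\dots,x_N^{\pm1},y_1,\dots,y_N]$ \emph{normalized} if no $y_i$ divides $f$ and if $f$ is positive when all variables are $1$. Cluster variables are normalized, by \cite[Propositions 3.6 and 5.2]{FZ2} and because mutations involve no subtraction. Hence
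\begin{equation}\label{norm}
\text{if $f$ is normalized and $f\equiv x_\delta$, then $f=x_\delta$.}
\end{equation}

\subsection{Ideal and tagged triangulations}

Let $U$ be an ideal triangulation. For an arc $j$ of $U$, let $\pi(j)$ be its noose if $j$ is a radius, and let $\pi(j)=j$ otherwise. The entry $b_{ij}$ of $B(U)$ is a sum over the triangles that are not self-folded. A triangle contributes $1$ if its side $\pi(j)$ follows its side $\pi(i)$ clockwise, and $-1$ if it does so counterclockwise. For a set $E$ of punctures, let $U^E$ be $\iota(U)$ with all tags at $E$ reversed. We use two moves on pairs $(U,E)$.
\begin{itemize}
\item A \emph{flip} replaces an arc $k$ of $U$ that is not a radius by the other diagonal $k'$ of its quadrilateral. This is the flip of the tagged triangulation $U^E$ at $k$.
\item A \emph{switch} adds an inner puncture of $U$ to $E$, or removes it from $E$. This preserves $U^E$ and exchanges the indices of the radius and the noose at that puncture.
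\end{itemize}

\begin{theorem}[{\cite[Sections 7 and 9]{FST}, \cite[Theorem 6.1]{FT}}]\label{dictionary}
Each tagged triangulation $U^E$ determines a seed of $\mathcal A(T)$, with cluster $(x_\delta)_{\delta\in U^E}$ and exchange matrix $B(U)$. Flips of tagged triangulations correspond to mutations, and any two tagged triangulations are connected by flips.
\end{theorem}

The tagged flip at a radius is a switch followed by a flip. Thus every tagged arc lies in some $U^E$ that is reached from $(T^0,\emptyset)$ by our two moves.

Consider the seed of $U^E$. We put $\bxi_\ell=\xi_\ell\xi_r$ for a noose, $\bxi_j=\xi_j$ for any other arc, and $\bxi_\tau=1$ for a boundary segment. Suppose that the flip at $k$ turns $U$ into $U'$. Let $a,b,c,d$ be the corners of its quadrilateral in counterclockwise order, with $k=ac$. Let $n_j^+$ count the occurrences of an arc $j$ among $ab,cd$, and let $n_j^-$ count those among $bc,da$. The definition of $B(U)$ says that
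\begin{equation}\label{bik}
b_{ik}=n^+_{\pi(i)}-n^-_{\pi(i)}.
\end{equation}
We call $j$ \emph{folded} if $n_j^+n_j^-\ne0$. Then two adjacent sides of the quadrilateral are glued to form $j$, and $n_j^+=n_j^-=1$. Since $S$ is oriented, $j$ is folded exactly when it is a radius with noose $k$ in $U$ or with noose $k'$ in $U'$. At most one arc is folded, because the sphere with three punctures is excluded in \cite{FST}.

\begin{lemma}\label{ptolemy}
We have $\displaystyle\prod_{i=1}^N\xi_i^{b_{ik}}=\frac{\bxi_{ab}\,\bxi_{cd}}{\bxi_{bc}\,\bxi_{da}}$ and $\bxi_k\,\bxi_{k'}\equiv(1+\hy_k)\,\bxi_{bc}\,\bxi_{da}$.
\end{lemma}

\begin{proof}
A radius of $U$ occurs as a side only if its noose is $k$, and then it is folded. So the first formula follows from \eqref{bik}. If no arc is folded, then the fraction is reduced, neither $k$ nor $k'$ is a noose, and the second formula is \eqref{exch}. If $j$ is folded, then exactly the factor $\xi_j$ cancels from the fraction, and $\bxi_k\bxi_{k'}=\xi_j\xi_k\xi_k'$. The second formula is then \eqref{exch} multiplied by $\xi_j$.
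\end{proof}

\section{Cluster variables as determinants}\label{vectors}

\subsection{Transport of angles}

Take the universal cover of $S$ minus its punctures, and add a vertex for each lift of a puncture. Every ideal triangulation lifts to a triangulation of this cover, always with the same vertices, and the dual graph of the lift is a tree. The stabilizer of a vertex $c$ over a puncture is generated by the deck transformation $g_c$ that turns once counterclockwise around $c$.

Let $\triangle$ be a triangle of the lift of $T^0$, with angles $\alpha,\beta,\omega$ in counterclockwise order. We define a plane over $K$ and an alternating form on it by
\begin{equation}\label{plane}
V_\triangle=\frac{K\alpha\oplus K\beta\oplus K\omega}{K(\bx_\alpha\alpha+\bx_\beta\beta+\bx_\omega\omega)},\qquad
\pr\alpha\beta=\bx_\omega,\quad\pr\beta\omega=\bx_\alpha,\quad\pr\omega\alpha=\bx_\beta .
\end{equation}
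Suppose that we walk from $\triangle$ across a side $\tau$ into $\triangle'$. Let $L$ and $R$ be the endpoints of $\tau$ on our left and right, and let $\alpha_L,\alpha_R$ and $\alpha_L',\alpha_R'$ be the angles of $\triangle$ and $\triangle'$ at these vertices. The \emph{transport} $V_\triangle\to V_{\triangle'}$ is the linear map
\begin{equation}\label{transport}
\alpha_L\mapsto\alpha_L',\qquad\alpha_R\mapsto-\by_\tau\,\alpha_R'.
\end{equation}
It multiplies the form by $\by_\tau$, and crossing $\tau$ forth and back is the scalar $-\by_\tau$.

Since the dual graph is a tree, transport identifies all the $V_\triangle$ with a single plane $V$ and its form, uniquely up to factors in $G$. All angles at a vertex $c$ give one vector $v_c\in V$, up to $G$. A deck transformation $g$ identifies $V_\triangle$ with $V_{g\triangle}$ and commutes with transport. So it acts on $V$ by a map $\rho(g)$, defined up to $G$, and
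\[
\rho(gh)\equiv\rho(g)\rho(h),\qquad\det\rho(g)\in G,\qquad\rho(g)v_c\equiv v_{gc}.
\]

Let $c$ lie over a puncture, and let $\triangle$ be a triangle at $c$. Transport once counterclockwise around $c$ is a map $V_\triangle\to V_{g_c\triangle}=V_\triangle$. It fixes the angle at $c$, which always lies on the left. So it is the unique map $\Omega_c\equiv\rho(g_c)^{-1}$ with $\Omega_cv_c=v_c$. As $\Omega_c-1$ kills $v_c$, there is a unique vector $v_c\nt$ such that
\begin{equation}\label{notch}
\Omega_cw=w+\pr{v_c}{w}\,v_c\nt\qquad\text{for all }w\in V.
\end{equation}
We have $\rho(g)\Omega_c\rho(g)^{-1}=\Omega_{gc}$, and therefore $\rho(g)v_c\nt\equiv v_{gc}\nt$. By \eqref{notch}, the vectors $v_c$ and $v_c\nt$ belong to the eigenvalues $1$ and $1+\pr{v_c}{v_c\nt}=\det\Omega_c$, and
\begin{equation}\label{noose}
\pr{w}{\Omega_cw}=\pr{v_c}{w}\,\pr{w}{v_c\nt}.
\end{equation}

\begin{definition}
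Lift a tagged arc $\delta$ to the cover. The \emph{end vector} at an endpoint $c$ of the lift is $v_c$ if that end is plain, and $v_c\nt$ if it is notched. Let $\lambda(\delta)$ be the value of the form on the two end vectors. Up to $G$, it depends only on $\delta$.
\end{definition}

\subsection{The exchange relations}

\begin{theorem}\label{det}
For every tagged arc $\delta$ we have $\lambda(\delta)\equiv x_\delta$.
\end{theorem}

\begin{proof}
Given $(U,E)$, put $w_c=v_c\nt$ if $c$ lies over $E$, and $w_c=v_c$ otherwise. Write $[cd]=\pr{w_c}{w_d}$. We prove two statements together, by induction along flips and switches. The first is
\begin{itemize}
\item[(A)] $\lambda(\delta)\equiv x_\delta$ for all $\delta\in U^E$.
\end{itemize}
Let $cd$ be a side of the lift of $U$. If it lifts a boundary segment, then $[cd]\equiv1$ by \eqref{plane}. If it lifts an arc that is not a noose, then $[cd]$ is $\lambda$ of the corresponding arc of $U^E$. If it lifts a noose, let $e$ be the third vertex of the lifted self-folded triangle. We may assume that $w_d\equiv\Omega_ew_c$. By \eqref{noose}, $[cd]$ is then, up to $G$, the product of the $\lambda$'s of the two arcs of $U^E$ at the inner puncture. Hence (A) is equivalent to
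\begin{itemize}
\item[(A$'$)] $[cd]\equiv\bxi_{cd}$ for all sides $cd$ of the lift of $U$.
\end{itemize}
In particular, (A) makes these brackets nonzero. For any arc $j$ of $U$, take a lift $ac$ and the quadrilateral $a,b,c,d$ around it, in counterclockwise order. The cross-ratio
\[
X_j=\frac{[ab]\,[cd]}{[bc]\,[ad]}
\]
is unchanged by rescaling the vectors and by deck transformations, so it is a well-defined element of $K$. Put $\hat X_r=X_rX_\ell$ for a radius $r$ with noose $\ell$, and $\hat X_j=X_j$ for all other arcs. The second statement is the exact equality
\begin{itemize}
\item[(B)] $\hat X_j=\hy_j$ for all $j\in U$.
\end{itemize}

\emph{The initial pair $(T^0,\emptyset)$.} Here $\bxi_j=\bx_j$, and (A$'$) holds by \eqref{plane}. We compute $X_j$ in the triangle $acd$, with angles $\alpha_a,\alpha_c,\alpha_d$. The angle of $abc$ at $b$ is transported to $(-\bx_{bc}\alpha_a+\by_j\bx_{ab}\alpha_c)/\bx_j$. Therefore
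\[
X_j=\by_j\,\frac{\bx_{ab}\,\bx_{cd}}{\bx_{bc}\,\bx_{da}}.
\]
If $j$ is not a radius, this is $\hy_j$ by Lemma \ref{ptolemy}. For a radius $r$, the fraction is $1$, so $X_rX_\ell=(y_r/y_\ell)\hy_\ell$. This equals $\hy_r$, because the columns $r$ and $\ell$ of $B(T^0)$ agree.

\emph{A flip at $k=ac$.} The Pl\"ucker relation reads
\[
[ac]\,[bd]=[ab]\,[cd]+[bc]\,[ad]=(1+X_k)\,[bc]\,[ad].
\]
Since $X_k=\hy_k$, Lemma \ref{ptolemy} gives $[bd]\equiv\bxi_{k'}$. This proves (A$'$) for $(U',E)$.

In the cover, the flip takes place in quadrilaterals with disjoint interiors. The new diagonal has cross-ratio $X_{k'}'=X_k^{-1}$. In the cross-ratio of the side $ab$, the vertex $c$ is replaced by $d$, which multiplies it by $[ac][bd]/([bc][ad])=1+X_k$. In that of $bc$, the vertex $a$ is replaced by $d$, which multiplies it by $[ab][cd]/([ac][bd])=(1+X_k^{-1})^{-1}$. The sides $cd$ and $da$ behave like $ab$ and $bc$. Thus
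\[
X_j'=X_j\,(1+X_k)^{n_j^+}(1+X_k^{-1})^{-n_j^-}\qquad(j\ne k).
\]
It remains to see that the $\hat X_j$ obey \eqref{ymut}.
\begin{itemize}
\item If $j$ is a radius in neither $U$ nor $U'$, then it is not folded. So $n_j^\pm=[\pm b_{jk}]_+$ by \eqref{bik}, as required.
\item If $j$ is folded, then $b_{jk}=0$ and $X_j'=X_jX_k$. If its noose is $k$, then $\hat X_j'=X_j'=\hat X_j$. If its noose is $k'$, then $\hat X_j'=X_j'X_k^{-1}=X_j=\hat X_j$.
\item Otherwise, $j$ is a radius with the same noose $\ell$ in $U$ and $U'$. Then $X_j'=X_j$ and $b_{jk}=b_{\ell k}$, and the first case applies to $\ell$.
\end{itemize}

\emph{A switch.} Statement (A) is unaffected. Let $r$ and $\ell$ be the radius and the noose involved, and let $e$ lie over their inner puncture. The neighbors of $e$ are $c_i=g_e^ic_0$ for $i\in\mathbb Z$, and we may take $w_{c_i}=\Omega_e^{-i}w_{c_0}$. Let $\mu$ be the eigenvalue of $\Omega_e^{-1}$ on $w_e$, and let $\mu'$ be the other one. Then
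\[
[ec_{i+1}]=\mu'\,[ec_i],\qquad[c_0c_1]=\mu\mu'\,[c_{-1}c_0].
\]
The quadrilateral of $r$ is $e,c_{-1},c_0,c_1$, and that of $\ell$ is $c_0,f,c_1,e$ for some vertex $f$. Hence
\[
X_r=\frac{\mu}{\mu'},\qquad\hat X_\ell=\mu'\,\frac{[c_0f]}{[fc_1]},\qquad\hat X_r=\mu\,\frac{[c_0f]}{[fc_1]}.
\]
The switch exchanges $\mu$ and $\mu'$, and so it exchanges $\hat X_r$ and $\hat X_\ell$. No other cross-ratio involves this puncture. Thus (B) is preserved.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Theorem \ref{det} and \eqref{norm}, it suffices to show that each proposed formula is normalized and agrees with $\lambda(\delta)$ up to $G$.

\subsection{Halves and coefficients}

Cutting $T_\delta$ along $\tau=\tau_k$ gives two \emph{halves} with \emph{base} $\tau$. Let $L$ and $R$ be the endpoints of $\tau$ to the left and right of $\gamma$. In each half, the active vertices of $T_\delta$ outnumber the triangles by one. So a perfect matching has an angle at exactly one of $L$ and $R$ in each half. The same holds for $T_{\ell_s}$, with $\ell_s$ in the role of $\gamma$.

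\begin{lemma}\label{height}
Let $A$ be a perfect matching of angles, and let $v$ be a boundary vertex on a diagonal $\tau$. Then $\tau\in Y(A)$ if and only if the angle of $A$ at $v$ comes after $\tau$ in counterclockwise order. For $\tau=\tau_k$, this means that $R$ is matched in the half containing $q$.
\end{lemma}

\begin{proof}
The half containing $q$ comes before $\tau_k$ at $L$, and after $\tau_k$ at $R$. So the condition has the stated meaning at both endpoints of $\tau_k$. A spoke of an added wheel has only one boundary endpoint. Thus the condition never depends on $v$.

An exterior angle with side $\tau$ is the first or the last angle at its vertex. A first angle lies in $A_-$, and it is missing from $A$ exactly when the condition holds. A last angle does not lie in $A_-$, and it belongs to $A$ exactly when the condition holds. This proves the lemma for every diagonal that is a side of an exterior angle. The only other diagonal is $\tau_1$, when $n=1$ and both ends are notched. In that case, the four angles of the extra rule are precisely those that come after $\tau_1$ at its two endpoints.
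\end{proof}

Let $P$ be a half with base $\tau$, and let $v\in\{L,R\}$. A \emph{$v$-matching} of $P$ consists of one angle in each triangle of $P$, with one at $v$ and one at each active vertex of $P$ outside $\tau$. We regard the other endpoint of $\tau$ as matched beyond $\tau$. Lemma \ref{height} then says which diagonals in the interior of $P$ contribute to $y(A)$. Put
\[
Z_v(P)=\Phi\Biggl(\frac1{\cross(P)}\sum_Ax(A)y(A)\Biggr),\qquad
u(P)=\frac{Z_L(P)\,\alpha_L+Z_R(P)\,\alpha_R}{\bx_\tau}\in V_\triangle .
\]
Here $A$ runs over the $v$-matchings, and $\cross(P)$ is the product over the diagonals in the interior of $P$. The triangle $\triangle$ is the one of $P$ containing $\tau$, and $\alpha_L,\alpha_R$ are its angles at $L,R$.

\subsection{Wheels}

Consider the wheel at a puncture $s$ that is not an inner puncture. With indices modulo $m$, let $z_j$ be the outer end of $\zeta_j$. Let $t_j$ be the triangle between $\zeta_j$ and $\zeta_{j+1}$, and let $\sigma_j$ be its third side.
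\[
\begin{tikzpicture}[scale=0.85]
\coordinate (s) at (0,0);
\coordinate (a) at (1.7,1.3); \coordinate (b) at (-1.5,1.3);
\coordinate (c) at (-1.5,-1.3); \coordinate (d) at (1.7,-1.3);
\draw (s)--node[lab]{$\zeta_1$}(a) (s)--node[lab]{$\zeta_2$}(b) (s)--node[lab]{$\zeta_{m-1}$}(c) (s)--node[lab]{$\zeta_m$}(d);
\draw (c)--(d)--node[lab]{$\sigma_0$}(a)--(b); \draw[dotted] (b)--(c);
\node[right] at (a){$z_1$}; \node[left] at (b){$z_2$}; \node[left] at (c){$z_{m-1}$}; \node[right] at (d){$z_m=z_0$};
\node at (1.05,0){$t_0$}; \node at (0.05,0.9){$t_1$}; \node at (0.1,-1){$t_{m-1}$}; \node[lab] at (s){$s$};
\end{tikzpicture}
\]
Put
\[
h_j=\frac{\bx_{\sigma_j}}{\bx_{\zeta_j}\bx_{\zeta_{j+1}}},\qquad
\theta_j=\by_{\zeta_1}\cdots\by_{\zeta_j}\quad(0\le j\le m),\qquad
H_s=\sum_{j=0}^{m-1}h_j\theta_j .
\]
A radius $r$ among the spokes lies between two copies of its noose $\ell$, and $\by_\ell\by_r\by_\ell=y_\ell y_r$. Hence $\theta_m=\eta_s$. Moreover, no $\theta_j$ has a negative exponent unless $\zeta_1$ is a radius.

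\begin{lemma}\label{wheel}
Let $\alpha$ and $\beta$ be the angles of $t_0$ at $s$ and $z_0$.
\begin{enumerate}
\item In $V_{t_0}$ we have $v_s\nt\equiv-H_s\,\alpha+(\eta_s-1)\,\beta/\bx_{\zeta_m}$.
\item If the wheel is a half $P$ with base $\sigma_0$, then $u(P)\equiv v_s\nt$. For any matching, the spokes in $Y(A)$ are $\zeta_1,\dots,\zeta_j$ for some $j\in\{0,\dots,m\}$.
\item If $\zeta_m$ is the end of $\gamma\in T$ at $s$, then $x_{\ell_s}=x_\gamma^2H_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Transport around $s$ preserves the angle at $s$, which we always denote by $\alpha$. Let $f_j$ and $f_j'$ be the angles of $t_j$ at $z_j$ and $z_{j+1}$, divided by $\bx_{\zeta_j}$ and $\bx_{\zeta_{j+1}}$ respectively. The relation in \eqref{plane} becomes $h_j\alpha+f_j+f_j'=0$. So crossing $\zeta_{j+1}$ sends $f_j$ to $-h_j\alpha+\by_{\zeta_{j+1}}f_{j+1}$. After a full turn we get $\Omega_sf_0=-H_s\alpha+\eta_sf_0$. Since $\pr\alpha{f_0}=1$, the claim follows from \eqref{notch}.

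(2) Once we choose the triangle $t_j$ that is matched to $s$, a $z_1$-matching or a $z_m$-matching is forced. Each $t_i$ with $i<j$ is matched to $z_{i+1}$, and each $t_i$ with $i>j$ is matched to $z_i$. Here the indices run through $0,\dots,m-1$ for a $z_1$-matching and through $1,\dots,m$ for a $z_m$-matching. The value of $\Phi(x(A)/\cross(P))$ is $\bx_{\zeta_m}h_j$ in the first case and $\bx_{\zeta_1}h_j$ in the second. In both cases, Lemma \ref{height} shows that the spokes in $Y(A)$ are $\zeta_1,\dots,\zeta_j$. Therefore
\[
Z_{z_1}(P)=\bx_{\zeta_m}H_s,\qquad Z_{z_m}(P)=\bx_{\zeta_1}\sum_{j=1}^mh_j\theta_j=\bx_{\zeta_1}\bigl(H_s+(\eta_s-1)h_0\bigr).
\]
We now use $\bx_{\zeta_m}\alpha_{z_1}+\bx_{\zeta_1}\alpha_{z_m}=-\bx_{\sigma_0}\alpha$ and $\alpha_{z_m}=\beta$. This turns $u(P)$ into the vector in (1).

(3) The perfect matchings of $T_{\ell_s}$ are the $z_1$-matchings just listed, with the same weights. The only difference is that $\zeta_m=\gamma$ is no longer a diagonal. Hence $x_{\ell_s}=x_\gamma\cdot x_\gamma H_s$.
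\end{proof}

\subsection{The case $\gamma\notin T$}

\begin{proposition}\label{half}
For every half $P$ of $T_\delta$, the vector $u(P)$ is, up to $G$, the end vector of the end of $\delta$ that lies in $P$.
\end{proposition}

\begin{proof}
By symmetry, we may assume that $P$ contains $q$. First let the base be $\tau_1$. If $q$ is notched, the claim is Lemma \ref{wheel}(2). If $q$ is plain, then $P=\triangle_0$, and $u(P)=(\bx_{\alpha_L}\alpha_L+\bx_{\alpha_R}\alpha_R)/\bx_{\tau_1}$ is minus the angle at $q$.

Now let $P$ have base $\tau=\tau_k$ with $k<n$, and let $P'=P\cup\triangle_k$. Let $a$ be the vertex of $\triangle_k$ opposite to $\tau_{k+1}$, let $c$ be the one opposite to $\tau$, and let $b$ be the third. Denote the angles at $a,b,c$ by $\alpha,\beta,\omega$. Put $W_L=Z_L(P)/\bx_\tau$ and $W_R=\by_\tau Z_R(P)/\bx_\tau$. As $\{a,b\}=\{L,R\}$, the transport \eqref{transport} sends $u(P)$ to $\pm(W_a\alpha-W_b\beta)$.

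The vertex $a$ has to be matched within $P'$. So an $a$-matching of $P$ extends by $\omega$ or by $\beta$, and a $b$-matching extends only by $\alpha$. By Lemma \ref{height}, the diagonal $\tau$ contributes $\by_\tau$ exactly for the $R$-matchings. Therefore
\[
Z_c(P')=W_a\bx_\omega,\qquad Z_b(P')=W_a\bx_\beta+W_b\bx_\alpha .
\]
Since $\bx_{\tau_{k+1}}=\bx_\alpha$, the relation in \eqref{plane} gives
\[
u(P')=W_a\,\frac{\bx_\omega\omega+\bx_\beta\beta}{\bx_\alpha}+W_b\beta=-W_a\alpha+W_b\beta .
\]
Thus $u(P')$ is the transport of $u(P)$, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Cut $T_\delta$ along $\tau=\tau_n$ into halves $P\ni q$ and $Q\ni p$. In $V_{\triangle_n}$ we have $\pr{\alpha_L}{\alpha_R}=\bx_\tau$. By Proposition \ref{half} and \eqref{transport},
\begin{align*}
\lambda(\delta)&\equiv\frac{1}{\bx_\tau^2}\,\bigl\langle Z_L(P)\alpha_L-\by_\tau Z_R(P)\alpha_R,\ Z_L(Q)\alpha_L+Z_R(Q)\alpha_R\bigr\rangle\\
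&=\frac{Z_L(P)Z_R(Q)+\by_\tau Z_R(P)Z_L(Q)}{\bx_\tau}=Z(T_\delta).
\end{align*}
The last equality sorts the perfect matchings by the endpoint of $\tau$ that is matched in $P$.

It remains to show that $Z(T_\delta)$ is normalized. Its coefficients are positive and $Y(A_-)=\emptyset$, so we only have to exclude negative exponents in $\Phi(y(A))$. As $\gamma$ does not cross itself, it meets a self-folded triangle in only two ways. It crosses $\ell,r,\ell$ consecutively, or it crosses $\ell$ and ends at the inner puncture.

If $\tau_k$ is a radius, then $\tau_{k-1}$ and $\tau_{k+1}$ are copies of its noose, and these three diagonals share a boundary vertex. One of the two copies comes before $\tau_k$ at this vertex. By Lemma \ref{height}, it lies in $Y(A)$ whenever $\tau_k$ does, and it cancels the denominator of $\by_{\tau_k}$. Different radii $\tau_k$ use different copies, since a noose has a self-folded triangle on one side only.

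The spokes of a wheel contribute some $\theta_j$, by Lemma \ref{wheel}(2). The triangle $t_0$ at a notched end is not self-folded, by the description above and Assumption \ref{ass}. So $\zeta_1$ is not a radius, and $\theta_j$ has no negative exponent.
\end{proof}

\subsection{The case $\gamma\in T$}

\begin{proof}[Proof of Theorem \ref{main}(2)]
At each notched end $s$, number the spokes so that $\zeta_m$ is this end of $\gamma$. Since $\gamma$ is not a noose, $\zeta_1$ is not a radius. So $H_s$ is a polynomial in the $y_i$ with positive coefficients and constant term $h_0$. By Lemma \ref{wheel}(3), we have $x_{\ell_s}/x_\gamma=x_\gamma H_s$.

We may assume that $q$ is notched. We compute in the triangle $t_0$ of the wheel at $q$, which lies to the left of $\gamma$. Its angles $\alpha$ at $q$ and $\beta$ at $p$ satisfy $\pr\alpha\beta=x_\gamma$. By Lemma \ref{wheel}(1), the end vector at $q$ is
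\[
-H_q\,\alpha+(\eta_q-1)\,\beta/x_\gamma .
\]
If $p$ is plain, its end vector is $\beta$. Then $\lambda(\delta)\equiv x_\gamma H_q$, which is normalized. Hence $x_\delta=x_{\ell_q}/x_\gamma$.

If $p$ is notched, then $\gamma$ is not a radius by Assumption \ref{ass}, so $\by_\gamma=y_\gamma$. The triangle $t_0$ of the wheel at $p$ lies to the right of $\gamma$. Transport across $\gamma$ sends its angles at $q$ and $p$ to $\alpha$ and $-y_\gamma\beta$. So the end vector at $p$ is $y_\gamma H_p\,\beta+(\eta_p-1)\,\alpha/x_\gamma$, and
\[
\lambda(\delta)\equiv y_\gamma x_\gamma H_pH_q+\frac{(1-\eta_p)(1-\eta_q)}{x_\gamma}.
\]
This is a polynomial in the $y_i$ with constant term $1/x_\gamma$, and it is positive when all variables are $1$. It is therefore normalized and equal to $x_\delta$. Substituting $H_s=x_{\ell_s}/x_\gamma^2$ gives the stated formula.
\end{proof}

\end{document}
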